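\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\pP}{{\mathbb P}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\PN}{{\mathrm P}_N}
\newcommand{\dd}{{\mathrm d}}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Exponential mixing for the white-forced Navier--Stokes system in the whole space: a~short proof}
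\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nersesyan and Zhao proved that the damped Navier--Stokes system on $\R^2$, driven by a white-in-time force that excites sufficiently many modes, has a unique stationary measure and mixes faster than any power of time. We give a short self-contained proof of this theorem. It asks less of the noise and yields an exponential rate.

The main tool is a Lyapunov function made of two exponentials, one of the energy far from the origin and one of the squared $H^1$-norm. The It\^o formula for this function shows that the dissipation outside a large disc is small in the sense of exponential moments. A Foia\c{s}--Prodi type estimate, the Girsanov theorem, and a Harris-type argument then finish the proof. No time-dependent weight, weighted singular integral, asymptotic compactness, or separate irreducibility argument is needed.

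\medskip
\noindent
{\bf AMS subject classifications:} 35Q30, 35R60, 37A25, 60H15

\medskip
\noindent
{\bf Keywords:} Stochastic Navier--Stokes system, unbounded domain, exponential mixing, Lyapunov function, generalized coupling
\end{abstract}

\tableofcontents

\section{Introduction}

In a bounded planar domain, the Navier--Stokes (NS) system forgets its initial state once a white noise acts on sufficiently many modes; see \cite{EMS01,KS02} and the book \cite{KS12}. The reason is that a finite-dimensional force can steer one solution towards another, and the Girsanov theorem allows this force to be absorbed into the noise. The steering depends on the compactness of the embedding $H^1\subset L^2$.

On $\R^2$, compactness is available only inside a disc, and one has to show that the flow outside the disc is too weak to separate two solutions. Nersesyan and Zhao \cite{NZ24} achieved this for the damped system and obtained uniqueness of the stationary measure together with polynomial mixing. The purpose of this paper is to give a much shorter proof of their theorem.

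\subsection{The main result}

Given $a,\nu>0$, consider the problem
\begin{equation}\label{NS}
\begin{cases}
\partial_t u+(u\cdot\nabla)u-\nu\Delta u+au+\nabla p=h+\partial_tW,\qquad x\in\R^2,\\
\diver u=0,\qquad u|_{t=0}=u_0.
\end{cases}
\end{equation}
Its phase space is $H:=\{u\in L^2(\R^2;\R^2):\diver u=0\}$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and the norm of $L^2$, and set $H^k:=H^k(\R^2;\R^2)\cap H$. The force is given by $h\in H$ and
\[
W(t):=\sum_{j=1}^\infty b_j\beta_j(t)e_j,
\]
where $b_j\in\R$, the $\beta_j$ are independent standard Brownian motions, and $\{e_j\}\subset H^1$ is an orthonormal basis of $H$.

By a \emph{weight} we mean a $1$-Lipschitz function $\varphi:\R^2\to[1,\infty)$ such that $\varphi(x)\to\infty$ as $|x|\to\infty$. We fix the basis and a weight with $\varphi e_j\in L^2$ for all~$j$, and we do not indicate the dependence of constants on them.

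\begin{maintheorem}
For any $a,\nu,\BB>0$, there is an integer $N_0\ge1$ with the following property. Suppose that
\begin{gather}
\|\varphi h\|^2+\sum_{j=1}^\infty b_j^2\left(\|\varphi e_j\|^2+\|\nabla e_j\|^2\right)\le\BB,\label{H1}\\
b_j\ne0\quad\text{for }1\le j\le N_0.\label{H2}
\end{gather}
Then \eqref{NS} has exactly one stationary measure $\mu$, and there are $C,\sigma>0$ such that
\[
\left|\E f(u(t))-\int_Hf\,\dd\mu\right|\le C\|f\|_{\lip}\,e^{-\sigma t}\left(1+\|u_0\|\right)
\]
for all $t\ge0$, $u_0\in H$, and bounded Lipschitz functions $f:H\to\R$.
\end{maintheorem}

This statement contains the Main Theorem of \cite{NZ24}. That theorem uses the weight $\varphi(x)=(1+|x|^2)^{1/4}$ and assumes that $\varphi h\in L^2$ and
\[
\BB_\varphi:=\sum_{j=1}^\infty b_j^2\left(\|\varphi e_j\|^2+\|\varphi\curl e_j\|^2\right)<\infty.
\]
Since $\|\nabla e_j\|=\|\curl e_j\|\le\|\varphi\curl e_j\|$, condition \eqref{H1} then holds with $\BB=\|\varphi h\|^2+\BB_\varphi+1$. Thus $N_0$ depends only on $a,\nu,h,\BB_\varphi$, as in \cite{NZ24}. The rate stated there follows because $e^{-\sigma t}(1+\|u_0\|)\le C_q(1+t)^{-q}(1+\|u_0\|^2)$ for every $q>1$.

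\subsection{Literature review and the scheme of the proof}

Stationary measures for the white-forced NS system in unbounded domains were constructed in \cite{BL06}. For bounded noise, exponential mixing in unbounded Poincar\'e domains is due to Nersesyan \cite{N19}. For white noise, Nersesyan and Zhao introduced a time-dependent weight, first for the Ginzburg--Landau equation \cite{NZ23} and then for \eqref{NS} in \cite{NZ24}. Their method has since been applied to viscous conservation laws \cite{GL26} and to the Schr\"odinger equation \cite{NP26}.

The proof in \cite{NZ24} uses growth estimates for weighted energies of the velocity and the vorticity, a uniform Muckenhoupt bound for the weight, and weighted estimates for the Riesz transforms. It then builds a coupled process and verifies its irreducibility, recurrence, and polynomial squeezing. The other closely related work is that of Zhao \cite{Z26}, who proves polynomial mixing in an infinite pipe with the no-slip condition. There the weighted estimates are replaced by asymptotic compactness and a martingale bound for the distance from the solution to a finite set, and the conclusion again comes from the coupling framework of \cite{KS12}. We are not aware of an earlier proof of an exponential rate in the setting of \cite{NZ24}. Our argument uses the enstrophy balance, so it does not cover the no-slip problem of \cite{Z26}.

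The proof below has three steps.

\smallskip
\noindent{\it Dissipation at infinity.} Let $X$ be the energy measured with the bounded cut-off $1\wedge\delta\varphi$, where $\delta$ is small, and let $Y$ be the squared $H^1$-norm. The flux in the equation for $X$ carries a factor $\delta$. However, it is cubic in $u$, while the dissipation is quadratic, and this is what obstructs exponential moments. We remove the obstruction by working with
\[
G=e^{\gamma X}+\delta e^{2\gamma Y}.
\]
The dissipation of the second term absorbs the flux of the first, up to an error of order $\delta$. This is the new ingredient of the paper. Cut-off estimates as such go back to Wang \cite{W99}; see \cite{WKM22} for the NS system. We bound the pressure in the same way as Section~3.3 of \cite{NZ24}.

\smallskip
\noindent{\it Stabilization.} We steer an auxiliary process $v$ towards a solution $u$ by a linear feedback on finitely many modes. This form of the Foia\c{s}--Prodi mechanism \cite{FP67}, combined with the Girsanov theorem, is the asymptotic coupling of \cite{Hai02,GMR17,BKS20}; the same feedback is used in \cite{Z26}. As in \cite{NZ23,NZ24}, we split the plane into a disc, where compactness applies, and its exterior. The resulting estimate involves the norms of $u$ alone. In the end every solution is compared with the one issued from zero, so $u$ may be taken in $H^1$ from the start, and no smoothing estimate is required.

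\smallskip
\noindent{\it Contraction.} The first two steps show that $G(u)\|u-v\|^\alpha$ decays exponentially in the mean for a small $\alpha>0$. Distances with exponential weights appear in \cite{HM08,BKS20}. To deduce mixing we follow the proof of the weak Harris theorem of Hairer, Mattingly, and Scheutzow \cite{HMS11}, combined with the generalized coupling argument of Butkovsky, Kulik, and Scheutzow \cite{BKS20}. This step is not new, but it is short, and we give it in full.

\smallskip
Section~\ref{S:2} reduces the Main Theorem to a contraction property at one fixed time. The three steps are carried out in Sections~\ref{S:3}, \ref{S:4}, and~\ref{S:5}. The Appendix recalls the proof of the usual energy and enstrophy bounds.

\subsubsection*{Notation}

The space $H^k$ carries the norm $\|u\|_k:=\|(1-\Delta)^{k/2}u\|$ and the corresponding inner product $\langle\cdot,\cdot\rangle_k$; in particular, $H^0=H$. We set
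\[
Lu:=au-\nu\Delta u,\qquad B(u,v):=\Pi(u\cdot\nabla)v,\qquad\kappa:=a\wedge\nu,\qquad K:=\BB+\BB/\kappa,
\]
where $\Pi$ is the Leray projector and $\wedge$ denotes the minimum. The orthogonal projection of $H$ onto the span of $e_1,\dots,e_N$ is $\PN$.

The norm $\|f\|_{\lip}$ is the sum of $\sup|f|$ and the Lipschitz constant of $f$. The integral of $f$ against a measure $\lambda$ is written $(f,\lambda)$. The set $\mathscr P(H)$ of Borel probability measures on $H$ is equipped with the metric
\[
\|\lambda_1-\lambda_2\|_{\mathcal L}^*:=\sup\left\{|(f,\lambda_1)-(f,\lambda_2)|:\|f\|_{\lip}\le1\right\},
\]
which is complete and metrizes weak convergence (see Section~1.2 in \cite{KS12}). A \emph{coupling} of $\lambda_1$ and $\lambda_2$ is a probability measure on $H\times H$ with these marginals.

If $F$ is a real It\^o process, then $\cA F$ denotes its drift and $\cQ F$ the time derivative of its quadratic variation. Thus
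\begin{equation}\label{exp}
\cA e^{sF}=se^{sF}\left(\cA F+\tfrac s2\cQ F\right),\qquad s\in\R.
\end{equation}

\section{Reduction to a contracting coupling}\label{S:2}

From now on we assume \eqref{H1}. Then $W$ is a Wiener process in $H^1$, and \eqref{NS} takes the form
\begin{equation}\label{eq:u}
\dd u+\left(Lu+B(u,u)\right)\dd t=h\,\dd t+\dd W,\qquad u(0)=u_0.
\end{equation}
We use the following standard facts about this Cauchy problem. They follow from the deterministic two-dimensional theory after subtracting the solution of the linear equation; see Chapter~2 in \cite{KS12} for the method and \cite{BL06} for unbounded domains.

\begin{itemize}
\item For $u_0\in H$, there is an adapted solution with paths in $C(\R_+;H)\cap L^2_{\rm loc}(\R_+;H^1)$, and it is unique path by path in this class. The value $u(t)$ is a measurable function of $u_0$ and $W|_{[0,t]}$, continuous in $u_0$. The solutions form a Feller family of Markov processes.
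\item For $k=0,1$ and $u_0\in H^k$, the paths belong to $C(\R_+;H^k)\cap L^2_{\rm loc}(\R_+;H^{k+1})$, and the It\^o formula applies to $\|u\|_k^2$.
\end{itemize}
We also use the Ladyzhenskaya inequality $\|f\|_{L^4}^2\le C\|f\|\|\nabla f\|$ and the identities
\begin{equation}\label{cancel}
\langle B(v,u),u\rangle=0\quad(u,v\in H^1),\qquad\langle B(u,u),\Delta u\rangle=0\quad(u\in H^2).
\end{equation}
As recalled in the Appendix, for $k=0,1$ and $u_0\in H^k$ they give
\begin{gather}
\cA\|u\|_k^2\le K-\kappa\|u\|_{k+1}^2,\qquad\cQ\|u\|_k^2\le4\BB\|u\|_k^2,\label{energy}\\
\E\|u(t)\|_k^2\le e^{-\kappa t}\|u_0\|_k^2+K/\kappa.\label{moment}
\end{gather}

Let $P_t(u_0,\cdot)$ be the law of $u(t)$, and let $\fP_t$ and $\fP_t^*$ be the Markov semigroups acting on functions and on measures. A measure $\mu\in\mathscr P(H)$ is stationary if $\fP_t^*\mu=\mu$ for all $t\ge0$. In these terms, the Main Theorem reads as follows.

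\begin{theorem}\label{T:1}
Let \eqref{H2} hold with the integer $N_0=N_0(a,\nu,\BB)$ of Proposition~\ref{P:FP}. Then there is a unique stationary measure $\mu\in\mathscr P(H)$, and for some $C,\sigma>0$,
\[
\|\fP_t^*\lambda-\mu\|_{\mathcal L}^*\le Ce^{-\sigma t}\left(1+\int_H\|u\|\,\lambda(\dd u)\right),\qquad t\ge0,\quad\lambda\in\mathscr P(H).
\]
\end{theorem}

We deduce it from the next result, which is proved in Section~\ref{S:5}. Note that for $u\in H^1$, every coupling of $P_T(u,\cdot)$ and $P_T(v,\cdot)$ is concentrated on $H^1\times H$.

\begin{theorem}\label{T:2}
Under the hypotheses of Theorem~\ref{T:1}, there are $T,C>0$, $\vartheta\in(0,1)$, and a continuous function $\varrho$ on $H^1\times H$ such that
\begin{equation}\label{rho}
1\wedge\|u-v\|\le\varrho(u,v)\le C\left(1+\|u\|_1+\|v\|\right)
\end{equation}
and, for any $(u,v)\in H^1\times H$, some coupling $\Gamma$ of $P_T(u,\cdot)$ and $P_T(v,\cdot)$ satisfies
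\begin{equation}\label{contr}
(\varrho,\Gamma)\le\vartheta\varrho(u,v).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:1}]
Let $\|f\|_{\lip}\le1$. We claim that
\[
|\fP_{nT}f(u)-\fP_{nT}f(v)|\le2\vartheta^n\varrho(u,v),\qquad(u,v)\in H^1\times H,\quad n\ge0.
\]
For $n=0$ this follows from \eqref{rho}. To pass from $n$ to $n+1$, integrate the inequality against $\Gamma$ and use \eqref{contr}. Now take $u=0$ and integrate in $v$ against $P_{t-nT}(u_0,\cdot)$. By \eqref{rho} and \eqref{moment},
\begin{equation}\label{cauchy}
\|P_t(u_0,\cdot)-P_{nT}(0,\cdot)\|_{\mathcal L}^*\le C\vartheta^n\left(1+\|u_0\|\right),\qquad t\ge nT,\quad u_0\in H.
\end{equation}
In particular, $\{P_{nT}(0,\cdot)\}$ is a Cauchy sequence, and its limit $\mu$ lies within $C\vartheta^n$ of its $n$th term. Choosing $n=\lfloor t/T\rfloor$ in \eqref{cauchy}, we obtain the required estimate for Dirac measures, and hence for all $\lambda$ by integration.

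By the Feller property, $\fP_s^*\mu=\lim_{t\to\infty}P_{t+s}(0,\cdot)=\mu$. If $\mu'$ is any stationary measure and $f$ is bounded and Lipschitz, then $(f,\mu')=(\fP_tf,\mu')\to(f,\mu)$ by dominated convergence. Hence $\mu'=\mu$.
\end{proof}

\section{Growth estimates for solutions}\label{S:3}

In this section, $u$ is the solution of \eqref{eq:u} issued from a point $u_0\in H^1$. Let $\delta\in(0,1]$ be a parameter, and put $\chi:=1\wedge\delta\varphi$. Then $\chi=1$ outside some disc, and
\begin{equation}\label{chi}
0\le\chi\le1,\qquad\chi\le\delta\varphi,\qquad|\nabla\chi|\le\delta.
\end{equation}
Define
\[
X(u):=\int_{\R^2}\chi|u|^2\dd x,\qquad J(u):=\int_{\R^2}\chi|\nabla u|^2\dd x,\qquad Y(u):=\|u\|_1^2.
\]
Here and in Section~\ref{S:FP}, the constants $C,C_1,C_2,c_1$ depend only on $a,\nu,\BB$. In particular, \emph{they do not depend on $\delta$}.

\subsection{Estimate for the energy at infinity}

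\begin{lemma}\label{L:tail}
We have $\cA X\le-2\nu J+C\delta(1+Y)^{3/2}$ and $\cQ X\le4\delta^2\BB Y$.
\end{lemma}

\begin{proof}
For almost every $t$ we have $u\in H^2$, and $B(u,u)=(u\cdot\nabla)u+\nabla p$, where
\[
\widehat p(\xi)=-\sum_{i,j=1}^2\frac{\xi_i\xi_j}{|\xi|^2}\,\widehat{u_iu_j}(\xi).
\]
The Plancherel theorem gives $\|p\|\le\|u\|_{L^4}^2$. The drift in \eqref{eq:u} belongs to $L^2_{\rm loc}(\R_+;H)$, and $X$ is a bounded quadratic form on $H$. We may therefore apply the It\^o formula in $H$. After an integration by parts, it yields
\begin{align*}
\cA X={}&-2\nu J-2aX+\int_{\R^2}\nabla\chi\cdot\left((|u|^2+2p)u-\nu\nabla|u|^2\right)\dd x\\
&+2\langle u,\chi h\rangle+\sum_{j=1}^\infty b_j^2\langle\chi e_j,e_j\rangle.
\end{align*}
By \eqref{chi} and the Ladyzhenskaya inequality, the integral is at most
\[
\delta\left(3\|u\|_{L^4}^2\|u\|+2\nu\|u\|\|\nabla u\|\right)\le C\delta(1+Y)^{3/2}.
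\]
By \eqref{chi} and \eqref{H1}, the last two terms add up to at most $2\delta\sqrt{\BB Y}+\delta\BB$. For the same reason, $\cQ X=4\sum_jb_j^2\langle u,\chi e_j\rangle^2\le4\delta^2\BB Y$.
\end{proof}

\subsection{Exponential estimate for the dissipation at infinity}

Let $\gamma:=\kappa/(8\BB)$, and define
\begin{equation}\label{G}
G(u):=e^{\gamma X(u)}+\delta e^{2\gamma Y(u)},\qquad\DD(u):=J(u)+\delta\|u\|_2^2.
\end{equation}
Since $0\le X\le Y$, we have
\begin{equation}\label{Gbound}
1\le G\le2e^{2\gamma Y}.
\end{equation}

\begin{proposition}\label{P:growth}
There are $c_1,C_1>0$ such that, for any $\delta\in(0,1]$ and $u_0\in H^1$, the process
\[
M(t):=G(u(t))\exp\left(c_1\int_0^t\DD(u(s))\,\dd s-C_1\delta t\right)
\]
is a continuous supermartingale.
\end{proposition}

\begin{proof}
Apply \eqref{exp} to each exponential in \eqref{G}. Lemma~\ref{L:tail} and the inequality $X\le Y$ give
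\[
\cA e^{\gamma X}\le-2\gamma\nu Je^{\gamma X}+C\delta(1+Y)^{3/2}e^{\gamma Y}.
\]
Since $4\gamma\BB Y\le\frac\kappa2\|u\|_2^2$, the bounds \eqref{energy} with $k=1$ give
\[
\cA e^{2\gamma Y}\le2\gamma e^{2\gamma Y}\left(K-\kappa\|u\|_2^2+4\gamma\BB Y\right)\le\gamma e^{2\gamma Y}\left(2K-\kappa\|u\|_2^2\right).
\]
Multiply the second estimate by $\delta$ and add it to the first. Using $\|u\|_2^2\ge Y$ in one half of the last term, we find
\begin{align*}
\cA G\le{}&-2\gamma\nu Je^{\gamma X}-\tfrac{\gamma\kappa}2\,\delta\|u\|_2^2e^{2\gamma Y}\\
&+\delta\left\{C(1+Y)^{3/2}e^{\gamma Y}+\gamma\left(2K-\tfrac\kappa2Y\right)e^{2\gamma Y}\right\}.
\end{align*}
The expression in braces is a continuous function of $Y\ge0$ that tends to $-\infty$ as $Y\to\infty$. It is therefore bounded above by a constant $C_1>0$. On the other hand, \eqref{Gbound} and the inequality $J\le\|u\|_2^2$ imply
\[
\DD G=Je^{\gamma X}+\delta Je^{2\gamma Y}+\delta\|u\|_2^2G\le Je^{\gamma X}+3\delta\|u\|_2^2e^{2\gamma Y}.
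\]
With $c_1:=\gamma\kappa/6$, we conclude that
\[
\cA G\le-c_1\DD G+C_1\delta\le\left(C_1\delta-c_1\DD\right)G.
\]
Thus $\cA M\le0$. A non-negative local supermartingale with a deterministic initial value is a supermartingale, by the Fatou lemma.
\end{proof}

\section{Stability of solutions}\label{S:4}

Let $(u_0,v_0)\in H^1\times H$, and let $u$ be as in Section~\ref{S:3}. For an integer $N\ge1$, define $v$ by
\begin{equation}\label{eq:v}
\dd v+\left(Lv+B(v,v)\right)\dd t=\left(h+\kappa N\PN(u-v)\right)\dd t+\dd W,\qquad v(0)=v_0.
\end{equation}
This equation differs from \eqref{eq:u} by a bounded linear term and an adapted force in $C(\R_+;H)$, so it is well posed in $H$ in the same sense. We write $g:=u-v$.

\subsection{The Foia\c{s}--Prodi type estimate}\label{S:FP}

Compactness enters the proof only through the following lemma, a variant of the truncated Poincar\'e inequality of \cite{NZ23,NZ24}. Set
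\[
|f|_N^2:=\|f\|_1^2+N\|\PN f\|^2.
\]

\begin{lemma}\label{L:compact}
For any disc $O\subset\R^2$ and any $\delta>0$, there is $N\ge1$ such that $\|f\|_{L^4(O)}^2\le\delta|f|_N^2$ for all $f\in H^1$.
\end{lemma}

\begin{proof}
Otherwise, for every $N$ there is $f_N\in H^1$ with $\|f_N\|_{L^4(O)}=1$ and $|f_N|_N^2<1/\delta$. This sequence is bounded in $H^1$, and $\langle f_N,e_j\rangle\to0$ for each $j$. Hence it converges weakly to zero in $H^1$. The restriction map $H^1\to L^4(O)$ is compact, so $\|f_N\|_{L^4(O)}\to0$, a contradiction.
\end{proof}

\begin{proposition}\label{P:FP}
There are $\alpha,\delta\in(0,1]$, $c>0$, and $N_0\ge1$, depending only on $a,\nu,\BB$, with the following property. Let $N=N_0$ in \eqref{eq:v}, and define
\[
\fd(u,v):=\left(G(u)\|u-v\|^\alpha\right)^{1/2}.
\]
Then, for any $(u_0,v_0)\in H^1\times H$, there is a continuous supermartingale $S\ge0$ such that
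\begin{equation}\label{FP}
S(0)=\fd(u_0,v_0)^2,\qquad\fd(u(t),v(t))^2\le e^{-2ct}S(t),\quad t\ge0.
\end{equation}
\end{proposition}

\begin{proof}
{\it Step 1.} For the moment, let $\delta\in(0,1]$ be arbitrary. Take a disc $O$ outside which $\chi=1$, and let $N=N(\delta)$ be given by Lemma~\ref{L:compact}. The difference $g$ satisfies
\[
\partial_tg+Lg+\kappa N\PN g+B(v,g)+B(g,u)=0.
\]
Test this equation with $g$, use \eqref{cancel}, and split the remaining integral between $O$ and its complement. The H\"older and Ladyzhenskaya inequalities and Lemma~\ref{L:compact} give
\begin{align*}
\frac12\frac{\dd}{\dd t}\|g\|^2+\kappa|g|_N^2&\le\int_{\R^2}|\nabla u||g|^2\dd x\\
&\le\|\nabla u\|_{L^4}\|g\|_{L^4(O)}\|g\|+J(u)^{1/2}\|g\|_{L^4}^2\\
&\le C\left(\delta^{1/2}\|u\|_2+J(u)^{1/2}\right)|g|_N\|g\|\\
&\le\frac\kappa2|g|_N^2+C_2\DD(u)\|g\|^2.
\end{align*}
Since $|g|_N\ge\|g\|$, the Gronwall inequality yields
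\begin{equation}\label{gron}
\|g(t)\|\le\|g(0)\|\exp\left(C_2\int_0^t\DD(u(s))\,\dd s-\frac{\kappa t}2\right).
\end{equation}

\noindent{\it Step 2.} The constants $c_1,C_1,C_2$ do not depend on $\delta$, so we may choose, in this order,
\[
\alpha:=1\wedge\frac{c_1}{C_2},\qquad c:=\frac{\alpha\kappa}8,\qquad\delta:=1\wedge\frac{2c}{C_1},\qquad N_0:=N(\delta).
\]
Then $\alpha C_2\le c_1$ and $\alpha\kappa/2\ge2c+C_1\delta$. Raising \eqref{gron} to the power $\alpha$ and multiplying by $G(u(t))$, we get \eqref{FP} with $S:=\|g(0)\|^\alpha M$. This process is a supermartingale by Proposition~\ref{P:growth}.
\end{proof}

\subsection{From the auxiliary process to a coupling}

The numbers $\alpha,\delta,c$, and $N=N_0$ are now fixed, and we assume \eqref{H2}. From here on, constants may also depend on $b_1,\dots,b_N$.

\begin{proposition}\label{P:coupling}
There are a decreasing function $m:\R_+\to(0,1]$ and a constant $C_3\ge1$ such that $1-m(r)\le C_3r$ and the following holds. For any $T>0$ and $(u_0,v_0)\in H^1\times H$, there is a coupling $\Gamma$ of $P_T(u_0,\cdot)$ and $P_T(v_0,\cdot)$ satisfying
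\begin{equation}\label{coupling}
(1\wedge\Lambda\fd,\Gamma)\le\Lambda e^{-cT}r+1-m(r)\quad\text{for all }\Lambda>0,\qquad r:=\fd(u_0,v_0).
\end{equation}
\end{proposition}

\begin{proof}
If $r=0$, then $u_0=v_0$, and we take the diagonal coupling. Let $r>0$.

\smallskip
\noindent{\it Step 1: change of measure.} Define
\[
\tau:=\inf\{t\ge0:S(t)\ge r+r^2\},\qquad\Omega_0:=\{\tau>T\}.
\]
Since $S(0)=r^2$, the maximal inequality for non-negative supermartingales gives
\begin{equation}\label{good}
\pP(\Omega_0)\ge1-\frac{r^2}{r+r^2}=\frac1{1+r}.
\end{equation}
For $t<\tau$, it follows from \eqref{FP} and $G\ge1$ that $\|g(t)\|^\alpha\le(r+r^2)e^{-2ct}$. Hence the $\R^N$-valued process $\zeta$ with components
\[
\zeta_j(t):=\I_{\{t<\tau\}}\,\kappa Nb_j^{-1}\langle g(t),e_j\rangle
\]
satisfies the deterministic bound
\begin{equation}\label{cost}
\left(\int_0^\infty|\zeta|^2\dd t\right)^{1/2}\le I(r):=C_*(r+r^2)^{1/\alpha},
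\end{equation}
where $C_*$ does not depend on $u_0,v_0,T$. In particular, the Novikov condition holds. Put
\begin{gather*}
Z:=\exp\bigg(-\sum_{j=1}^N\int_0^T\zeta_j\,\dd\beta_j-\frac12\int_0^T|\zeta|^2\dd t\bigg),\\
\widetilde W(t):=W(t)+\sum_{j=1}^Nb_je_j\int_0^t\zeta_j\,\dd s.
\end{gather*}
By the Girsanov theorem, the law of $\widetilde W|_{[0,T]}$ under $Z\,\dd\pP$ equals the law of $W|_{[0,T]}$ under $\pP$. Let $\tilde v$ be the solution of \eqref{eq:u} issued from $v_0$ and driven by $\widetilde W$. Then $\tilde v(T)$ has law $P_T(v_0,\cdot)$ under $Z\,\dd\pP$. On $\Omega_0$, equation \eqref{eq:v} shows that $v$ solves the same problem on $[0,T]$, so $v(T)=\tilde v(T)$ there.

\smallskip
\noindent{\it Step 2: the coupling.} Consider the measure
\[
\Gamma_0(\,\cdot\,):=\E\left[(1\wedge Z)\,\I_{\Omega_0}\,\I_{\{(u(T),v(T))\in\,\cdot\,\}}\right],
\]
and let $m_0$ be its total mass. Its first marginal is at most $P_T(u_0,\cdot)$, because $1\wedge Z\le1$. Its second marginal is at most $P_T(v_0,\cdot)$, because $1\wedge Z\le Z$ and $v(T)=\tilde v(T)$ on $\Omega_0$. Let $\lambda_1$ and $\lambda_2$ be the two differences; they are non-negative measures of mass $1-m_0$. Then
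\[
\Gamma:=\Gamma_0+(1-m_0)^{-1}\lambda_1\otimes\lambda_2
\]
is a coupling of $P_T(u_0,\cdot)$ and $P_T(v_0,\cdot)$, the last term being omitted if $m_0=1$. By \eqref{FP} and the bound $\E\sqrt{S(T)}\le\sqrt{\E S(T)}\le r$,
\[
(1\wedge\Lambda\fd,\Gamma)\le\Lambda\,\E\,\fd(u(T),v(T))+1-m_0\le\Lambda e^{-cT}r+1-m_0.
\]

\noindent{\it Step 3: lower bound for $m_0$.} The It\^o isometry and \eqref{cost} give $\E|\log Z|\le I(r)+I(r)^2$. Since $1\wedge Z\ge e^{-|\log Z|}$, the Jensen inequality for $\pP(\,\cdot\,|\,\Omega_0)$ and \eqref{good} imply
\[
m_0\ge\pP(\Omega_0)\exp\left(-\frac{\E|\log Z|}{\pP(\Omega_0)}\right)\ge\frac{e^{-(1+r)(I(r)+I(r)^2)}}{1+r}=:m(r).
\]
This proves \eqref{coupling}. The function $m$ is positive and decreasing. As $\alpha\le1$, we have $I(r)=O(r)$ on $[0,1]$, so $1-m(r)\le C_3r$ on this interval for some $C_3\ge1$. For $r\ge1$, the same inequality is obvious.
\end{proof}

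\section{Proof of Theorem \ref{T:2}}\label{S:5}

\noindent{\it Step 1: choice of $\varrho$ and $T$.} Let $V(u,v):=\|u\|_1^2+\|v\|^2$ and $R:=2K/\kappa$. By \eqref{Gbound}, the number $r_0:=\sup\{\fd(u,v):V(u,v)\le4R\}$ is finite. Set
\[
\epsilon:=\tfrac12m(r_0)\in(0,\tfrac12],\qquad\Lambda:=4C_3.
\]
None of these numbers depends on $T$. We may therefore fix $T$ so large that
\[
e^{-\kappa T}\le\tfrac12,\qquad e^{-cT}\le\tfrac14,\qquad\Lambda e^{-cT}r_0\le\epsilon.
\]
Define the following functions on $H^1\times H$:
\[
\ell:=1\wedge\Lambda\fd,\qquad U:=1+\epsilon V/R,\qquad\varrho:=\sqrt{\ell U}.
\]
Since $\Lambda,G,U\ge1$ and $\ell\le1$, we have $1\wedge\|u-v\|^{\alpha/4}\le\varrho\le\sqrt U$, which gives \eqref{rho}.

Fix $(u,v)\in H^1\times H$, and let $\Gamma$ be the coupling of Proposition~\ref{P:coupling}. Below, $\fd,\ell,U,V,\varrho$ stand for their values at $(u,v)$, unless they are integrated against~$\Gamma$.

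\smallskip
\noindent{\it Step 2: recurrence.} By \eqref{moment}, we have $(V,\Gamma)\le V/2+R$. Hence
\begin{equation}\label{U1}
(U,\Gamma)\le1+\epsilon+\frac{\epsilon V}{2R}\le(1+\epsilon)U.
\end{equation}
If $V>4R$, then $s:=\epsilon V/R>4\epsilon$. The function $s\mapsto(1+\frac34s)/(1+s)$ is decreasing, so
\begin{equation}\label{U2}
(U,\Gamma)\le1+\tfrac34s\le\frac{1+3\epsilon}{1+4\epsilon}\,U\qquad\text{if }V>4R.
\end{equation}

\noindent{\it Step 3: squeezing.} We claim that
\begin{equation}\label{ell}
(\ell,\Gamma)\le\ell\quad\text{always},\qquad(\ell,\Gamma)\le(1-\epsilon)\ell\quad\text{if }V\le4R.
\end{equation}
If $\Lambda\fd<1$, then \eqref{coupling} gives $(\ell,\Gamma)\le\Lambda\fd/4+C_3\fd=\ell/2$, and both inequalities hold. If $\Lambda\fd\ge1$, then $\ell=1$, and the first inequality is trivial. If in addition $V\le4R$, then $\fd\le r_0$, and \eqref{coupling} gives $(\ell,\Gamma)\le\epsilon+1-m(r_0)=1-\epsilon$.

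\smallskip
\noindent{\it Step 4: conclusion.} By the Cauchy--Schwarz inequality and \eqref{U1}--\eqref{ell},
\[
(\varrho,\Gamma)^2\le(\ell,\Gamma)(U,\Gamma)\le
\begin{cases}
(1-\epsilon^2)\,\varrho^2&\text{if }V\le4R,\\[4pt]
\dfrac{1+3\epsilon}{1+4\epsilon}\,\varrho^2&\text{if }V>4R.
\end{cases}
\]
Both factors are smaller than $1$ and independent of $(u,v)$. This proves \eqref{contr}, and with it Theorem~\ref{T:2} and the Main Theorem.\qed

\appendix
\section{Moment estimates}

We prove \eqref{energy} and \eqref{moment}. Let $k\in\{0,1\}$ and $u_0\in H^k$. By \eqref{cancel}, the nonlinear term drops out of the It\^o formula for $\|u\|_k^2$, which leaves
\begin{gather*}
\cA\|u\|_k^2=2\langle h-Lu,(1-\Delta)^ku\rangle+\sum_{j=1}^\infty b_j^2\|e_j\|_k^2,\\
\cQ\|u\|_k^2=4\sum_{j=1}^\infty b_j^2\langle u,e_j\rangle_k^2.
\end{gather*}
Since $\varphi\ge1$, condition \eqref{H1} gives $\|h\|^2\le\BB$ and $\sum_jb_j^2\|e_j\|_k^2\le\BB$. Moreover,
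\[
\langle Lu,(1-\Delta)^ku\rangle\ge\kappa\|u\|_{k+1}^2,\qquad2\langle h,(1-\Delta)^ku\rangle\le\kappa\|u\|_{k+1}^2+\BB/\kappa,
\]
where the second inequality uses $2k\le k+1$. This proves \eqref{energy}. Consequently, the drift of $e^{\kappa t}\|u\|_k^2$ is at most $Ke^{\kappa t}$. Stopping the local martingale, taking expectations, and applying the Fatou lemma, we obtain \eqref{moment}.

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{WKM22}

\bibitem[BKS20]{BKS20}
O.~Butkovsky, A.~Kulik, and M.~Scheutzow.
Generalized couplings and ergodic rates for SPDEs and other Markov models.
{\em Ann. Appl. Probab.}, 30:1--39, 2020.

\bibitem[BL06]{BL06}
Z.~Brze\'zniak and Y.~Li.
Asymptotic compactness and absorbing sets for 2D stochastic Navier--Stokes equations on some unbounded domains.
{\em Trans. Amer. Math. Soc.}, 358:5587--5629, 2006.

\bibitem[EMS01]{EMS01}
W.~E, J.~C. Mattingly, and Ya.~Sinai.
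Gibbsian dynamics and ergodicity for the stochastically forced Navier--Stokes equation.
{\em Comm. Math. Phys.}, 224:83--106, 2001.

\bibitem[FP67]{FP67}
C.~Foia\c{s} and G.~Prodi.
Sur le comportement global des solutions non-stationnaires des \'equations de Navier--Stokes en dimension~2.
{\em Rend. Sem. Mat. Univ. Padova}, 39:1--34, 1967.

\bibitem[GL26]{GL26}
P.~Gao and L.~Li.
Polynomial mixing for stochastic viscous conservation law equation on the whole line.
arXiv:2608.29824, 2026.

\bibitem[GMR17]{GMR17}
N.~Glatt-Holtz, J.~C. Mattingly, and G.~Richards.
On unique ergodicity in nonlinear stochastic partial differential equations.
{\em J. Stat. Phys.}, 166:618--649, 2017.

\bibitem[Hai02]{Hai02}
M.~Hairer.
Exponential mixing properties of stochastic PDEs through asymptotic coupling.
{\em Probab. Theory Related Fields}, 124:345--380, 2002.

\bibitem[HM08]{HM08}
M.~Hairer and J.~C. Mattingly.
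Spectral gaps in Wasserstein distances and the 2D stochastic Navier--Stokes equations.
{\em Ann. Probab.}, 36:2050--2091, 2008.

\bibitem[HMS11]{HMS11}
M.~Hairer, J.~C. Mattingly, and M.~Scheutzow.
Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations.
{\em Probab. Theory Related Fields}, 149:223--259, 2011.

\bibitem[KS02]{KS02}
S.~Kuksin and A.~Shirikyan.
Coupling approach to white-forced nonlinear PDEs.
{\em J. Math. Pures Appl.}, 81:567--602, 2002.

\bibitem[KS12]{KS12}
S.~Kuksin and A.~Shirikyan.
{\em Mathematics of Two-Dimensional Turbulence}.
Cambridge University Press, 2012.

\bibitem[Ner19]{N19}
V.~Nersesyan.
Ergodicity for the randomly forced Navier--Stokes system in a two-dimensional unbounded domain.
arXiv:1903.00420, 2019.

\bibitem[NP26]{NP26}
V.~Nersesyan and T.~Pan.
Polynomial mixing for the weakly damped stochastic nonlinear Schr\"odinger equation on the whole space.
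arXiv:2609.08935, 2026.

\bibitem[NZ23]{NZ23}
V.~Nersesyan and M.~Zhao.
Exponential mixing for the white-forced complex Ginzburg--Landau equation in the whole space.
arXiv:2308.04918, 2023.

\bibitem[NZ24]{NZ24}
V.~Nersesyan and M.~Zhao.
Polynomial mixing for the white-forced Navier--Stokes system in the whole space.
arXiv:2410.15727, 2024.

\bibitem[Wan99]{W99}
B.~Wang.
Attractors for reaction-diffusion equations in unbounded domains.
{\em Physica D}, 128:41--52, 1999.

\bibitem[WKM22]{WKM22}
R.~Wang, K.~Kinra, and M.~T. Mohan.
Asymptotically autonomous robustness in probability of random attractors for stochastic Navier--Stokes equations on unbounded Poincar\'e domains.
arXiv:2208.06808, 2022.

\bibitem[Zha26]{Z26}
M.~Zhao.
Polynomial mixing for infinite-energy solutions of the white-forced Navier--Stokes equation in an infinite pipe.
arXiv:2610.15216, 2026.

\end{thebibliography}

\end{document}
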